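\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\sG}{\mathsf G}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\fq}{\mathfrak q}
\newcommand{\vre}{\varepsilon}
\newcommand{\inn}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Counting Diophantine approximations: a short proof]{A short proof of the asymptotic count of intrinsic Diophantine approximations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Ghosh--Gorodnik--Nevo asymptotic formula for the number of rational points of bounded height in a shrinking ball of a simply connected simple group. The count is read off from one averaged matrix coefficient.
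\end{abstract}

\maketitle

\section{Introduction}

\subsection{Intrinsic Diophantine approximation}
Lang \cite{L65} asked how well the real points of a homogeneous variety can be approximated by rational points lying on that variety. For simple groups the question is tied to the spectrum of Hecke operators, as in the work of Lubotzky, Phillips and Sarnak \cite{LPS} and of Clozel, Oh and Ullmo \cite{COU}. Ghosh, Gorodnik and Nevo obtained exponents of approximation in \cite{GGN13}. In \cite{GGN22} they passed from the existence of approximations to an asymptotic formula for their number. Our purpose is to prove that formula, in its full generality, by a shorter argument.

\subsection{Main results}
\quad

{\bf Standing assumptions.} Let $\sG\subset \mathrm{GL}_N$ be a simply connected, $\Q$-almost simple $\Q$-group of dimension $d$. Let $S$ be a finite or infinite set of primes such that $\sG(\Q_p)$ is non-compact for some $p\in S$.
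\medskip

Fix a left-invariant Riemannian distance $\rho$ on the connected Lie group $G_\infty:=\sG(\R)$, and write $B(x,\delta)$ for its closed balls. Let $G_S$ be the restricted product of the groups $\sG(\Q_p)$, $p\in S$, and put $W:=\prod_{p\in S}\sG(\Z_p)$. The group $\Gamma_S:=\sG(\Z[S^{-1}])$ is a lattice in $G_\infty\times G_S$. We normalise the Haar measures $m_\infty$ and $m_S$ so that $m_S(W)=1$ and $\Gamma_S$ has covolume one.

The height of $g\in G_S$ is $\mathrm H_f(g):=\prod_{p\in S}\max(1,\|g_p\|_p)$, where $\|\cdot\|_p$ is the maximum norm on matrices. For $h\ge1$ we set
\begin{gather*}
B_S(h):=\{g\in G_S:\ \mathrm H_f(g)\le h\},\qquad v(h):=m_S(B_S(h)),\\
\mathrm N_S(x,\delta,h):=\big|\{\gamma\in\Gamma_S:\ \rho(x,\gamma)\le\delta,\ \mathrm H_f(\gamma)\le h\}\big|.
\end{gather*}

\begin{thm}\label{th:main}
There exist $\theta>0$ and a continuous function $c:G_\infty\to(0,1)$ such that, whenever $x\in G_\infty$, $h\ge1$ and $v(h)^{-\theta}\le\delta\le c(x)$,
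\begin{equation}\label{eq:main}
\mathrm N_S(x,\delta,h)=m_\infty(B(x,\delta))\,v(h)\Big(1+O\Big(\big(\delta^{-1}v(h)^{-\theta}\big)^{2d/(d+2)}\Big)\Big).
\end{equation}
The implied constant does not depend on $x$, $\delta$ or $h$.
\end{thm}

To specify $\theta$, let $\pi$ be the representation of $G_S$ by right translations on the space $L^2_0(\sG(\Q)\backslash\sG(\A))$ of functions with integral zero. Its \emph{integrability exponent} $\fq_S$ is the infimum of those $q\ge2$ for which
\begin{equation}\label{eq:Lq}
g\mapsto\inn{\pi(g)u,u}\ \text{ lies in $L^q(G_S)$ for every $W$-invariant vector $u$.}
\end{equation}

\begin{cor}\label{cor:main}
Theorem \ref{th:main} holds for every $0<\theta<(\fq_S d)^{-1}$, with one function $c$ and with an implied constant depending on $\theta$.
\end{cor}

\begin{rem}
\begin{enumerate}
\item In the stated range $\delta^{-1}v(h)^{-\theta}\le1$, and we have $2d/(d+2)>d/(d+1)$. So these statements contain Theorem~1.2 and Corollary~1.3 of \cite{GGN22}, where the exponent is $d/(d+1)$. In the notation used there, $c_1=1$ and $c_2(x)=c(x)$; by continuity, $c$ is bounded below on bounded sets.
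\item Corollary \ref{cor:main} needs no assumption on ramification. For unramified $S$, the symbol $\fq_S$ is used in \cite{GGN13} for an explicit upper bound on the integrability exponent (see \S1 and \S3.3 there). The corollary holds a fortiori with that number.
\end{enumerate}
\end{rem}

\subsection{An example}
Take $\sG=\mathrm{SL}_2$ and $S=\{p\}$. Then $d=3$ and $v(h)\asymp_p h^2$, and the Kim--Sarnak bound gives $\fq_S\le 64/25$ (see \cite[\S1]{GGN13}). For any $0<\theta<25/192$, the relative error in \eqref{eq:main} is therefore $O((\delta h^{2\theta})^{-6/5})$. The corresponding exponent in \cite{GGN22} is $3/4$ in place of $6/5$.

\subsection{Discrepancy of rational points}
Formula \eqref{eq:main} is a pointwise discrepancy bound at small scales. The closest work besides \cite{GGN22} is that of Gorodnik and Nevo \cite{GN24}, who prove mean-square, almost sure and uniform discrepancy bounds for general families of sets. We believe that the exponent $2d/(d+2)$ also follows from their uniform bounds, and we do not claim it as new. Approximation with a prescribed denominator was studied earlier by Gorodnik and Kadyrov \cite{GK}.

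\subsection{Method of proof}
The proof in \cite{GGN22} follows the lattice point method of \cite{GN12}. It quotes two effective mean ergodic theorems, one for the theorem and one for the corollary. It applies them to a periodised bump function, uses Chebyshev's inequality to find a base point at which the ergodic average is close to its mean, and compares that average with the count from above and from below.

We make two changes. First, we translate the indicator function of the target ball itself. Its average over $B_S(h)$ is \emph{exactly} a counting function, so its pairing with the indicator function of a smaller ball is an average of counts. No base point has to be found, and the comparison is the triangle inequality (Section \ref{sec:count}). Second, the one estimate this requires follows in a few lines from the definition \eqref{eq:Lq}, by H\"older's inequality and the uniform boundedness principle (Section \ref{sec:finish}). This replaces both ergodic theorems and treats all sets $S$ at once.

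Apart from standard facts on arithmetic groups \cite{PR}, we quote only that $\fq_S$ is finite (Theorem \ref{th:tau}). This is a deep result, and \cite{GGN22} rests on it as well.

The devices we combine are classical. Enlarging and shrinking a ball goes back to Gauss. Counting by matrix coefficients is the method of Margulis and of \cite{DRS,EM}, used over the ad\`eles in \cite{GMO}. H\"older's inequality is applied to spherical functions in the same way in \cite{DRS,GGN13}. That $L^q$ bounds on matrix coefficients are automatically uniform is a standard closed graph argument, familiar from the work of Cowling \cite{Co}.

\section{Counting lattice points in small balls}\label{sec:count}

In this section $G_\infty$ is any connected Lie group of dimension $d\ge1$ with a left-invariant Riemannian distance $\rho$, and $G_f$ is a locally compact second countable group with a compact open subgroup $W$. Let $\Gamma$ be a lattice in $G_\infty\times G_f$ that projects injectively to $G_\infty$; we write its elements as $\gamma=(\gamma_\infty,\gamma_f)$. Both factors are then unimodular. Choose Haar measures $m_\infty$, $m_f$ so that $m_f(W)=1$ and $X:=\Gamma\backslash(G_\infty\times G_f)$ has mass one.

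The volume $V(r):=m_\infty(B(x,r))$ does not depend on $x$. Fix $r_0\in(0,1)$ below the injectivity radius of $\rho$. In normal coordinates $V(r)=r^d\int_{|\xi|\le1}J(r\xi)\,d\xi$ with $J$ smooth and positive, so
\begin{equation}\label{eq:vol}
V(r)\asymp r^d\quad\text{and}\quad |V'(r)|\ll r^{d-1}\qquad(0<r\le r_0).
\end{equation}
Put
$$
\iota(x):=\inf\{\rho(x,\gamma_\infty x):\ \gamma\in\Gamma\setminus\{e\},\ \gamma_f\in W\},\qquad
c(x):=\tfrac15\min\{r_0,\iota(e),\iota(x)\}.
$$
The function $c$ is Lipschitz by the triangle inequality. It is positive because $\{\gamma_\infty:\gamma_f\in W\}$ is a discrete subgroup of $G_\infty$.

For $g\in G_f$ let $\pi(g)\phi(z):=\phi(zg)$, and let $\cH$ be the Hilbert space of $W$-invariant functions in $L^2_0(X)$. For a non-empty compact set $\cB=W\cB W\subset G_f$, define
$$
Q_\cB(u,u'):=\frac1{m_f(\cB)}\int_\cB\inn{u,\pi(g)u'}\,dm_f(g),\qquad u,u'\in\cH.
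$$
This is a bounded sesquilinear form on $\cH$; we denote its norm by $\|Q_\cB\|$.

\begin{thm}[counting in small balls]\label{th:count}
For every such $\cB$ and all $x\in G_\infty$, $0<\delta\le c(x)$ and $0<t\le1$,
$$
\frac{|\Gamma\cap(B(x,\delta)\times\cB)|}{V(\delta)\,m_f(\cB)}=1+O\big(t+\|Q_\cB\|\,\delta^{-d}t^{-d/2}\big).
$$
The implied constant depends only on the constants in \eqref{eq:vol} and on $d$.
\end{thm}

\begin{proof}
Write $v:=m_f(\cB)$, $\vre:=t\delta$ and
$$
n_r(y):=\big|\{\gamma\in\Gamma:\ \gamma_\infty y\in B(x,r),\ \gamma_f\in\cB\}\big|.
$$
We have to estimate $n_\delta(e)$. If $y\in B(e,\vre)$, then $\rho(\gamma_\infty y,\gamma_\infty)\le\vre$ for every $\gamma$, and hence
\begin{equation}\label{eq:sandwich}
n_{\delta-\vre}(y)\le n_\delta(e)\le n_{\delta+\vre}(y).
\end{equation}
We average the outer terms over $y$.

Let $r=\delta\pm\vre$. Since $2r<\iota(x)$ and $2\vre<\iota(e)$, each of the sets $B(x,r)\times W$ and $B(e,\vre)\times W$ injects into $X$. Let $\phi$ and $\psi$ be the indicator functions of their images. Then
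$$
\phi=V(r)+u,\quad \psi=V(\vre)+u',\quad\text{with } u,u'\in\cH,\ \ \|u\|^2\le V(r),\ \ \|u'\|^2\le V(\vre).
$$

Fix $y\in G_\infty$ and $k\in W$. We have $\phi(\Gamma(y,kg^{-1}))=1$ precisely when some $\gamma\in\Gamma$ satisfies $\gamma_\infty y\in B(x,r)$ and $g\in W\gamma_fk$, and by injectivity this $\gamma$ is unique. The set $W\gamma_fk$ has measure one. It lies in $\cB$ if $\gamma_f\in\cB$ and is disjoint from $\cB$ otherwise. Therefore
$$
n_r(y)=\int_\cB\phi(\Gamma(y,kg^{-1}))\,dm_f(g).
$$
Integrating over $(y,k)\in B(e,\vre)\times W$ gives
\begin{equation}\label{eq:unfold}
\int_{B(e,\vre)}n_r\,dm_\infty=\int_\cB\inn{\phi,\pi(g)\psi}\,dm_f(g)=v\big(V(r)V(\vre)+Q_\cB(u,u')\big).
\end{equation}
So the mean of $n_r/(vV(\delta))$ over $B(e,\vre)$ differs from $V(r)/V(\delta)$ by at most
$$
\frac{\|Q_\cB\|}{V(\delta)}\Big(\frac{V(r)}{V(\vre)}\Big)^{1/2}\ll\|Q_\cB\|\,\delta^{-d}t^{-d/2},
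$$
by \eqref{eq:vol}. Also by \eqref{eq:vol}, $V(r)/V(\delta)=1+O(t)$. Both estimates hold for either sign in $r=\delta\pm\vre$, so \eqref{eq:sandwich} completes the proof.
\end{proof}

\section{Proof of the main results}\label{sec:finish}

We return to the standing assumptions. The result we quote is the following form of property $(\tau)$.

\begin{thm}[Clozel; Gorodnik, Maucourant and Oh]\label{th:tau}
Condition \eqref{eq:Lq} holds for some finite $q$; that is, $\fq_S<\infty$.
\end{thm}

For a single prime this is \cite[Th.~3.1]{Cl}, and the uniformity over the primes is in \cite[Ths.~1.11 and 3.20]{GMO}. The latter is phrased for a dense space of vectors. By \cite{CHH}, in the ad\'elic form of \cite[\S6]{GN12}, it then holds for all $W$-invariant vectors, with a possibly larger finite $q$.

We apply Section \ref{sec:count} with $G_f=G_S$ and $\Gamma=\Gamma_S$. Put $W^S:=\prod_{p\notin S}\sG(\Z_p)$. Strong approximation \cite[Th.~7.12]{PR} gives $\sG(\A)=\sG(\Q)\,(G_\infty\times G_S\times W^S)$, and hence $X=\sG(\Q)\backslash\sG(\A)/W^S$. Thus $L_0^2(X)$ is a $G_S$-invariant subspace of $L^2_0(\sG(\Q)\backslash\sG(\A))$. Since matrix coefficients are bounded, the integrability \eqref{eq:Lq} holds for all $u\in\cH$ and every $q>\fq_S$.

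\begin{lem}\label{l:holder}
For every $q>\fq_S$ there is $C_q$ such that $\|Q_\cB\|\le C_q\,m_S(\cB)^{-1/q}$ for all non-empty compact sets $\cB=W\cB W\subset G_S$.
\end{lem}

\begin{proof}
Let $u,u'\in\cH$. By polarisation, $F(g):=\inn{u,\pi(g)u'}$ lies in $L^q(G_S)$. H\"older's inequality gives
$$
m_S(\cB)^{1/q}\,|Q_\cB(u,u')|\le\|F\|_{L^q(G_S)},
$$
and the right-hand side does not depend on $\cB$. So the bounded forms $m_S(\cB)^{1/q}Q_\cB$ are pointwise bounded on $\cH\times\cH$. By the uniform boundedness principle, applied in each variable in turn, their norms are bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main} and Corollary \ref{cor:main}]
By Theorem \ref{th:tau} there are numbers $\theta$ with $0<\theta<(\fq_Sd)^{-1}$. Take any of them, and set $q:=(\theta d)^{-1}>\fq_S$. Let $c$ be the function of Section \ref{sec:count}, which does not depend on $\theta$.

The set $\cB:=B_S(h)$ is compact, contains $W$ and is bi-invariant under $W$, and $\mathrm N_S(x,\delta,h)=|\Gamma_S\cap(B(x,\delta)\times\cB)|$. Put $\eta:=\delta^{-1}v(h)^{-\theta}$, so that $\eta\le1$. Lemma \ref{l:holder} gives $\|Q_\cB\|\,\delta^{-d}\le C_q\,\eta^d$. Apply Theorem \ref{th:count} with $t:=\eta^{2d/(d+2)}\le1$. Since $\eta^dt^{-d/2}=t$, the relative error is $O(t)$, which is \eqref{eq:main}.
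\end{proof}

\begin{rem}
The same proof applies to any compact $W$-bi-invariant sets in place of $B_S(h)$, such as height spheres. The constant $C_q$ supplied by Lemma \ref{l:holder} is not explicit. If explicit constants are wanted, any explicit bound for $\|Q_\cB\|$ can be inserted in Theorem \ref{th:count}.
\end{rem}

\end{document}
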